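\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\diag}{\mathrm{Diag}}

\begin{document}

\title{On Hypergeometric Diagonals and Euler's Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bostan and Yurkevich identified the diagonal of
\[
(1-x_1)^{b_1}(1-x_1-x_2)^{b_2}\cdots(1-x_1-\dots-x_N)^{b_N}
\]
as an explicit generalized hypergeometric function. We give a simpler proof. All the factors are eigenvectors of one derivation, and this shows that setting $x_1=0$ just deletes the first block of parameters. The theorem follows by induction, without expanding the product. The same step proves their second general theorem, for which Kummer's summation formula is no longer needed.
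\end{abstract}

\maketitle

\section{Introduction}

For a power series $f\in\QQ\ps{x_1,\dots,x_N}$, write $f_n$ for the coefficient of $(x_1\cdots x_N)^n$ in $f$. The series
\[
\diag(f)\coloneqq\sum_{n\ge0}f_n\,t^n
\]
is the \emph{diagonal} of $f$. We put $(a)_n\coloneqq a(a+1)\cdots(a+n-1)$, and $(\alpha)_n\coloneqq(\alpha_1)_n\cdots(\alpha_p)_n$ for a tuple $\alpha=(\alpha_1,\dots,\alpha_p)$. Tuples $\alpha$ and $\beta$ of lengths $p$ and $q$ define the \emph{generalized hypergeometric function}
\[
{}_pF_q([\alpha]\,;[\beta]\,;t)\coloneqq\sum_{n\ge0}\frac{(\alpha)_n}{(\beta)_n}\,\frac{t^n}{n!}.
\]
We often omit the indices $p$ and $q$.

A conjecture of Christol~\cite{Christol90} predicts in particular that such a function is the diagonal of an algebraic series whenever it is globally bounded, that is, whenever it has a finite non-zero radius of convergence and can be rescaled to have integer coefficients. Abdelaziz, Koutschan and Maillard~\cite[\S3]{AKM20} settled two test cases by means of the identity
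\begin{equation}\label{eq:AKM}
\diag\left(\frac{(1-x-y)^r}{1-x-y-z}\right)
={}_3F_2\left(\left[\frac{1-r}3,\frac{2-r}3,\frac{3-r}3\right];[1-r,1]\,;27t\right),
\end{equation}
which they proved by creative telescoping. Bostan and Yurkevich~\cite{BY22} then determined the diagonal of every product
\begin{equation}\label{eq:R}
R\coloneqq(1-x_1)^{b_1}(1-x_1-x_2)^{b_2}\cdots(1-x_1-\dots-x_N)^{b_N}.
\end{equation}
This is their main result, Theorem~\ref{thm:1} below. They also treated a variant with one more factor, Theorem~\ref{thm:2} below.

The proofs in~\cite{BY22} are elementary, and they are the simplest earlier ones that we know. They eliminate the \emph{last} variable by a binomial expansion. Extracting $x_N^n$ changes the exponent $b_{N-1}$ into $b_{N-1}+b_N-n$, which depends on $n$, so this step does not lead from one diagonal to another. The argument therefore has two halves. One finds a closed formula for all Taylor coefficients of $R$; the other multiplies out all the blocks of parameters of the hypergeometric function and brings the result into the same form. For the variant, both halves are carried out again, and a binomial sum is evaluated by Kummer's formula for a ${}_2F_1$ at $1/2$.

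Our proof consists in setting the \emph{first} variable equal to zero. This turns $R$ into the product of the same kind with exponents $b_2,\dots,b_N$, so we can use the theorem itself as the induction hypothesis. The induction step is read off from the equation
\begin{equation}\label{eq:euler}
\frac{\partial R}{\partial x_1}-\sum_{i=1}^N x_i\frac{\partial R}{\partial x_i}=-(b_1+\dots+b_N)\,R.
\end{equation}
No formula for the general Taylor coefficient is needed, and only one block of parameters is ever examined. Moreover, the step does not depend on how $x_2,\dots,x_N$ enter the linear forms. Hence the two theorems share one proof and differ only in their initial cases. For the first theorem this case is the binomial series. For the second, one more differentiation replaces Kummer's formula.

The tools are classical. Equation~\eqref{eq:euler} is Euler's relation for the homogenization of $R$, and Lemma~\ref{lem:2} is proved by the differentiation rule of the ``method of coefficients''~\cite{MSV07}. We keep from~\cite{BY22} the multiplication formula~\eqref{eq:mult}, which accounts for the shape of the parameters. An induction with a similar pattern, where each new variable contributes one hypergeometric factor, occurs for periods in the twist construction of Doran and Malmendier~\cite[Prop.~5.1]{DM19}. Section~\ref{sec:general} uses no result from any of these papers.

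\section{General case}\label{sec:general}

We state the two theorems in \S\ref{sec:first} and \S\ref{sec:second} and illustrate them in \S\ref{sec:examples}. The proof of the main theorem consists of Lemma~\ref{lem:1} and \S\ref{sec:proof1}. Lemma~\ref{lem:2} is needed only for the second theorem, in \S\ref{sec:proof2}.

The parameters come in blocks
\[
\Delta(m;a)\coloneqq\left(\frac am,\frac{a+1}m,\dots,\frac{a+m-1}m\right).
\]
Sorting the factors $a+j$ of $(a)_{mn}$ according to $j$ modulo $m$ gives $(a)_{mn}=m^{mn}(\Delta(m;a))_n$. Thus, for $m\ge2$,
\begin{equation}\label{eq:mult}
(a+(m-1)n)_n=\frac{(a)_{mn}}{(a)_{(m-1)n}}
=\frac{m^{mn}}{(m-1)^{(m-1)n}}\cdot\frac{(\Delta(m;a))_n}{(\Delta(m-1;a))_n}.
\end{equation}
If $a$ is a non-positive integer, so is one entry of $\Delta(m-1;a)$. Such bottom parameters are excluded by the definition of ${}_pF_q$ in~\cite{BY22}. We may allow them: by~\eqref{eq:mult}, the quotient $(\Delta(m;a))_n/(\Delta(m-1;a))_n$ is a polynomial in $a$, and we always read it as such. With this reading, everything below holds without exceptional exponents.

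\subsection{First Statement}\label{sec:first}
Let $N\ge1$ and $b_1,\dots,b_N\in\QQ$, and let $R$ be the product~\eqref{eq:R}. Put $B_k\coloneqq-(b_k+\dots+b_N)$ and
\begin{align*}
u&\coloneqq\big(\Delta(N;B_1),\ \Delta(N-1;B_2),\ \dots,\ \Delta(1;B_N)\big),\\
v&\coloneqq\big(\Delta(N-1;B_1),\ \Delta(N-2;B_2),\ \dots,\ \Delta(1;B_{N-1}),\ \underbrace{1,\dots,1}_{N-1}\big).
\end{align*}
These tuples have $M\coloneqq N(N+1)/2$ and $M-1$ entries.

\begin{thm}[{\cite[Thm.~3]{BY22}}]\label{thm:1}
The diagonal of $R$ is
\[
\diag(R)={}_MF_{M-1}([u]\,;[v]\,;N^Nt).
\]
\end{thm}

In~\cite{BY22}, this theorem and the next are written with the forms $1+x_1+\dots+x_k$ and the argument $(-N)^Nt$. The two versions are equivalent, since changing the sign of every variable multiplies the $n$-th diagonal coefficient by $(-1)^{Nn}$. The assumption $b_N\ne0$ made there will not be needed.

\subsection{Second Statement}\label{sec:second}
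Suppose now that $N\ge2$ and $b_{N-1}+b_N=-1$. For $b\in\QQ$, put
\begin{align*}
\tilde R&\coloneqq(1-x_1-\dots-x_{N-2}-2x_{N-1})^b\cdot R,\\
\tilde u&\coloneqq\big(\Delta(N;B_1-b),\ \dots,\ \Delta(3;B_{N-2}-b),\ (1-b)/2,\ -b_N\big),\\
\tilde v&\coloneqq\big(\Delta(N-1;B_1-b),\ \dots,\ \Delta(2;B_{N-2}-b),\ \underbrace{1,\dots,1}_{N-1}\big).
\end{align*}
For $N=2$, the extra factor is $(1-2x_1)^b$ and there are no blocks $\Delta$.

\begin{thm}[{\cite[Thm.~4]{BY22}}]\label{thm:2}
The diagonal of $\tilde R$ is
\[
\diag(\tilde R)={}_{M-1}F_{M-2}([\tilde u]\,;[\tilde v]\,;N^Nt).
\]
\end{thm}

\subsection{Examples}\label{sec:examples}
\begin{enumerate}
\item If $b_k=0$ for some $k<N$, then $B_k=B_{k+1}$, and the block $\Delta(N-k;B_k)$ cancels between $u$ and~$v$. For $(b_1,b_2,b_3)=(0,r,-1)$ a parameter $1$ cancels as well, and we are left with~\eqref{eq:AKM}. Keeping only $b_N$ and one other exponent gives~\cite[Thm.~1]{BY22}.
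\item For $(b_1,b_2,b_3)=(0,0,-1)$ and $b=2/3$ we have $\tilde u=(\frac19,\frac49,\frac79,\frac16,1)$ and $\tilde v=(\frac16,\frac23,1,1)$. Theorem~\ref{thm:2} then becomes another identity from~\cite{AKM20}:
\[
\diag\left(\frac{(1-x-2y)^{2/3}}{1-x-y-z}\right)
={}_3F_2\left(\left[\frac19,\frac49,\frac79\right];\left[\frac23,1\right];27t\right).
\]
\end{enumerate}

\subsection{Lemmas and Proofs}\label{sec:lemmas}
The first lemma is the induction step for both theorems.

\begin{lem}\label{lem:1}
Let $N\ge2$ and $f=L_1^{e_1}\cdots L_s^{e_s}$, where $e_j\in\QQ$ and each $L_j$ is $1-x_1$ plus a linear combination of $x_2,\dots,x_N$. Put $a\coloneqq-(e_1+\dots+e_s)$, and let $g\coloneqq f(0,x_2,\dots,x_N)$, a series in $N-1$ variables. Then
\begin{equation}\label{eq:step}
f_n=\frac{(a+(N-1)n)_n}{n!}\;g_n\qquad\text{for all } n\ge0.
\end{equation}
In particular, if $\diag(g)=F([\alpha]\,;[\beta]\,;(N-1)^{N-1}t)$, then
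\[
\diag(f)=F\big([\Delta(N;a),\alpha]\,;[\Delta(N-1;a),\beta,1]\,;N^Nt\big).
\]
\end{lem}

\begin{proof}
The derivation $D\coloneqq\partial_{x_1}-\sum_{i=1}^Nx_i\partial_{x_i}$ satisfies $DL_j=-1-(L_j-1)=-L_j$, so $Df=af$ by the product rule. Fix $n$, and let $c_k$ be the coefficient of $x_1^k(x_2\cdots x_N)^n$ in $f$. Comparing the coefficients of this monomial in $Df=af$ gives
\[
(k+1)\,c_{k+1}=(a+(N-1)n+k)\,c_k.
\]
Since $c_0=g_n$ and $c_n=f_n$, the cases $k=0,\dots,n-1$ yield~\eqref{eq:step}. The last assertion follows from~\eqref{eq:mult} with $m=N$ and from $n!=(1)_n$.
\end{proof}

The second lemma is~\cite[Lemma~2]{BY22}, up to the sign of $x$. It is the point at which that paper appeals to Kummer's formula.

\begin{lem}\label{lem:2}
For $n\in\NN$ and $b\in\QQ$, the coefficient $\gamma_n(b)$ of $x^n$ in $(1-2x)^b(1-x)^{-n-1}$ equals $4^n\left(\frac{1-b}2\right)_n/n!$.
\end{lem}

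\begin{proof}
For $n\ge1$ and $h\coloneqq(1-2x)^{b-1}(1-x)^{-n}$ we have
\[
nh-xh'=n\,\frac{(1-2x)^b}{(1-x)^{n+1}}-2(1-b)\,x\,\frac{(1-2x)^{b-2}}{(1-x)^n}.
\]
The left-hand side has no term in $x^n$, hence $\gamma_n(b)=\frac4n\cdot\frac{1-b}2\cdot\gamma_{n-1}(b-2)$. As $\gamma_0=1$, the formula follows by induction on $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}
For $N=1$, the claim is the binomial series $(1-t)^{b_1}={}_1F_0([-b_1]\,;[\ ]\,;t)$. For $N\ge2$, setting $x_1=0$ in $R$ gives the product of the same kind with exponents $b_2,\dots,b_N$, whose diagonal is known by induction. Lemma~\ref{lem:1}, with $a=B_1$, adds $\Delta(N;B_1)$ to its top parameters, adds $\Delta(N-1;B_1)$ and $1$ to its bottom parameters, and changes the argument to $N^Nt$. The resulting tuples are $u$ and $v$. \qed

\subsection{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}
Let $N=2$. The coefficient of $x_2^n$ in $(1-x_1-x_2)^{b_2}$ is $(1-x_1)^{b_2-n}(-b_2)_n/n!$. Since $b_1+b_2=-1$, Lemma~\ref{lem:2} gives
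\begin{equation}\label{eq:base}
\tilde R_n=\frac{(-b_2)_n}{n!}\,\gamma_n(b)=4^n\,\frac{\left(\frac{1-b}2\right)_n(-b_2)_n}{(1)_n\,n!},
\end{equation}
as claimed. For $N\ge3$, the coefficient of $x_1$ is $-1$ in every linear form of $\tilde R$, and setting $x_1=0$ gives the product of the same kind with exponents $b_2,\dots,b_N$ and $b$. Induction and Lemma~\ref{lem:1}, now with $a=B_1-b$, produce $\tilde u$, $\tilde v$ and the argument $N^Nt$. \qed

\section{Hadamard grade}

The \emph{Hadamard product} of two series is $\sum p_nt^n\star\sum q_nt^n\coloneqq\sum p_nq_nt^n$. A series has \emph{Hadamard grade} at most $N$ if it is a Hadamard product of $N$ algebraic series~\cite{AM11}. This bound is obtained for $\diag(R)$ in~\cite[Cor.~2]{BY22} from the classification of Beukers and Heckman~\cite{BH89}; for lower bounds on the grade of hypergeometric functions, see Harder and Kramer-Miller~\cite{HK25}. Our induction supplies one algebraic factor per variable, and it covers $\tilde R$ as well.

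\begin{coro}
Both $\diag(R)$ and $\diag(\tilde R)$ have Hadamard grade at most $N$.
\end{coro}

\begin{proof}
The two inductions start from $(1-t)^{b_N}$ and, by~\eqref{eq:base}, from $(1-4t)^{(b-1)/2}\star(1-t)^{b_N}$. By~\eqref{eq:step}, passing from $m-1$ to $m$ variables takes the Hadamard product with
\[
\sum_{n\ge0}\binom{mn+a-1}{n}t^n=\frac{y^{a}}{m-(m-1)y}
\]
for some $a\in\QQ$. Here $y\in\QQ\ps{t}$ is the solution of $y=1+ty^m$, and the equality is the classical identity~\cite[Eq.~(5.61)]{GKP94}. The right-hand side is algebraic.
\end{proof}

\end{document}
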